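\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\renewcommand{\Pr}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\La}{\Lambda}
\newcommand{\es}{\varnothing}
\newcommand{\caW}{\mathcal{W}}
\DeclareMathOperator{\desc}{desc}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{{\bf A short proof of power law convergence in the zero
dissipation limit of Abelian sandpiles}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\footnotesize
\begin{quote}
{\bf Abstract}: J\'arai proved that in dimensions $d=2,3$ the stationary
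measure of the continuous height sandpile with dissipation $\gamma$
approaches the critical measure at a power law rate as
$\gamma\downarrow0$. We give a short proof that covers both dimensions at
once and yields the better rates $\gamma^{1/6}$ for $d=3$ and
$\gamma^{1/3}\log(1/\gamma)$ for $d=2$. In place of a coupling, we
differentiate a ratio of determinants in $\gamma$. This reduces the
problem to the mean length of one killed loop-erased walk, which we bound
by H\"older's inequality.
\end{quote}
\normalsize

\section{Introduction}
\label{sec:intro}

J\'arai, Redig and Saada \cite{JRS} showed that the stationary measure of
a continuous height sandpile that loses mass $\gamma$ at every toppling
tends to that of the critical sandpile as $\gamma\downarrow0$. J\'arai
\cite{J11} bounded the error by a power of $\gamma$ when $d=2,3$. The
purpose of this paper is to give a short proof of his theorem, in a
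stronger form.

We begin with the model. For finite $\La\subset\Z^d$ and $\gamma\ge0$, let
$\Delta^{(\gamma)}_\La$ be the matrix indexed by $\La$ with $2d+\gamma$ on
the diagonal, $-1$ at pairs of neighbours $x\sim y$, and $0$ elsewhere.
A site of height at least $2d+\gamma$ topples by subtracting its row of
this matrix from the configuration. One step of the dynamics adds unit
height at a random site and topples until all heights are below
$2d+\gamma$.

Only the following description of the stationary measure is needed. Write
$\deg_F(y)$ for the number of neighbours of $y$ in $F$. For finite
$V\subset\Z^d$, call $\eta\in\R^V$ \emph{allowed} if
\[
  \text{every $\es\ne F\subset V$ contains a site $y$ with
  $\eta_y\ge\deg_F(y)$.}
\]
Taking singletons for $F$ shows that allowed configurations are
non-negative. The stationary measure $m^{(\gamma)}_\La$ is normalized
Lebesgue measure on the allowed elements of $[0,2d+\gamma)^\La$; see
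\cite{G93,JRS}. For each $\gamma\ge0$ it has a weak limit $m^{(\gamma)}$
as $\La\uparrow\Z^d$, independent of the exhaustion \cite{AJ04,JW14,JRS}.
Under $m^{(0)}$ the integer parts of the heights form the usual critical
sandpile. Below, $B(k)=[-k,k]^d\cap\Z^d$, and $C$ stands for constants
that depend only on $d$.

\begin{theorem}
\label{thm:main}
Let $Q\subset\Z^d$ be finite, let $E$ be a Borel event determined by the
heights in $Q$, and let $0<\gamma<1$.

(1) If $d=3$, then
\[
  \bigl|m^{(\gamma)}(E)-m^{(0)}(E)\bigr|\le C\,|Q|\,\gamma^{1/6}.
\]

(2) If $d=2$, then
\[
  \bigl|m^{(\gamma)}(E)-m^{(0)}(E)\bigr|
  \le C\,|Q|\,\gamma^{1/3}\log(2/\gamma).
\]
\end{theorem}

\begin{remark}
For $Q=B(k)$, $k\ge1$, the bounds of \cite[Theorem 1]{J11} are
$Ck^2\gamma^\eta+Ck^5(\log k)\gamma$ for some $\eta>0$ when $d=3$, and
$Ck^{21/23}\gamma^{1/46-o(1)}$ for $\gamma\le c_0k^{-C_0}$ when $d=2$.
Both follow from Theorem \ref{thm:main}. Indeed, the left hand sides are
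at most $1$, so our bounds may be raised to any power in $(0,1]$. For
$d=3$ the power $2/3$ gives $Ck^2\gamma^{1/9}$. For $d=2$ the power
$21/46$ gives $Ck^{21/23}\gamma^{1/7}$, since $7/46>1/7$, and no relation
between $\gamma$ and $k$ is required.
\end{remark}

\begin{remark}
The proof in \cite{J11} codes heights by spanning trees through the
bijection of \cite{MD92}, and couples killed to unkilled loop-erased
walks. It uses cut times and a non-intersection estimate of Lawler for
$d=3$, and a separate analysis of the Laplacian walk, with the Beurling
estimate, for $d=2$. Gamlin and J\'arai \cite{GJ14} suggested that their
anchored bijection should simplify that proof and extend it to all $d$;
we know of no paper that carries this out.

We share their starting point, which is to burn as much as possible
without touching $Q$. Lemma \ref{lem:split} is the continuous height
version of a decomposition of J\'arai and Werning \cite{JW14}, with roots
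in \cite{MD91,Pr94}. The new step is Proposition \ref{prop:compare}, which
replaces the coupling. The exponent in Proposition \ref{prop:length}, and
the idea of reaching it through the third moment of an escape probability,
are Lawler's \cite[Chapter 7]{Lawler}, \cite{Lawler99}. We give a full
proof by means of capacity; for other links between the capacity of
loop-erased walk and escape probabilities, see \cite{Mar}. Apart from the
existence of the measures in its statement, Theorem \ref{thm:main} rests
only on the matrix-tree theorem, Wilson's theorem for a single branch, and
textbook facts about simple random walk.
\end{remark}

\section{Allowed configurations and spanning trees}
\label{sec:trees}

\subsection{The volume of the allowed set}

Let $V\subset\Z^d$ be finite, and let $a\in\R^V$ satisfy
$a_y\ge\deg_V(y)$ for all $y\in V$. Write $D(V,a)$ for the determinant of
the matrix indexed by $V$ with diagonal $a$, entries $-1$ at pairs of
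neighbours, and $0$ elsewhere. Empty determinants and volumes equal $1$.

\begin{lemma}[Dhar \cite{Dhar}, Gabrielov \cite{G93}]
\label{lem:volume}
The set of allowed $\eta\in\R^V$ with $\eta_y<a_y$ for all $y\in V$ has
volume $D(V,a)$.
\end{lemma}

\begin{proof}
Use induction on $|V|$. If $V\ne\es$ and $a=\deg_V$, the set is empty
(take $F=V$) and the matrix has zero row sums, so both quantities vanish.
Now raise the coordinates of $a$ one at a time. Raising $a_y$ by $t$ adds
$tD(V\setminus\{y\},a)$ to the determinant. By induction it adds the same
amount to the volume, because a configuration with $\eta_y\ge\deg_V(y)$ is
allowed exactly when its restriction to $V\setminus\{y\}$ is.
\end{proof}

\subsection{Weighted spanning trees}

We use the matrix-tree theorem in the following form. Give each $y\in V$
an arrow of weight $1$ to each of its neighbours in $V$, and arrows leading
out of $V$ of total weight $a_y-\deg_V(y)$. Choose one arrow at each site,
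and weight the choice by the product of the weights. Then the choices
without directed cycles have total weight $D(V,a)$.

Fix $s\ge0$. Give each $y\in\La$ an arrow of weight $1$ to each of its
$2d$ lattice neighbours, and an arrow of weight $s$ to an extra vertex
$\varpi$. A choice without cycles is called a \emph{spanning tree of
$\La$}. These trees have total weight $\det\Delta^{(s)}_\La$, and we write
$\Pr^{(s)}_\La$ and $\E^{(s)}_\La$ for probability and expectation under
the normalized weights. Let $\pi_x$ be the path that follows the arrows
from $x$ for as long as they stay in $\La$. The set of \emph{descendants}
of $Q\subset\La$ is
\[
  \desc(Q)=\{x\in\La:\pi_x\cap Q\ne\es\}.
\]

The \emph{network walk} follows at each step a fresh arrow, chosen with
probability proportional to its weight, and stops on leaving $\La$.
Wilson's theorem \cite{Wilson} says that $\pi_x$, together with the arrow
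by which it leaves $\La$, has the law of the loop-erasure of the network
walk from $x$.

\subsection{Burning outside $Q$}

Fix $Q\subset\La$ and an event $E$ determined by the heights in $Q$. Given
$\eta$, call a set $W$ with $Q\subset W\subset\La$ \emph{blocked} if
$\eta_y<\deg_W(y)$ for all $y\in W\setminus Q$. The set $Q$ is blocked,
and a union of blocked sets is blocked, so there is a largest blocked set
$\caW=\caW(\eta)$. (This is what Dhar's burning algorithm leaves unburnt
if $Q$ may not burn.)

For $Q\subset W\subset\La$ and $U=\La\setminus W$, put
\[
  q_s(W)=\frac{D(U,\,2d+s-\deg_W)}{\det\Delta^{(s)}_\La}.
\]
Let $v_s(W,E)$ be the volume of the set of allowed
$\eta_W\in[0,2d+s)^W$ for which $W$ is blocked and $E$ occurs. Note that
$v_s(W,E)$ is non-decreasing in $s$.

\begin{lemma}
\label{lem:split}
For all $s\ge0$ and $Q\subset W\subset\La$:\\
(i) $m^{(s)}_\La(E\cap\{\caW=W\})=v_s(W,E)\,q_s(W)$;\\
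(ii) $m^{(s)}_\La(\caW=W)=\Pr^{(s)}_\La[\desc(Q)=W]$.
\end{lemma}

\begin{proof}
(i) We claim that $\eta$ is allowed and $\caW(\eta)=W$ if and only if
\begin{itemize}
\item[(a)] $\eta_W$ is allowed and $W$ is blocked;
\item[(b)] the configuration $(\eta_y-\deg_W(y))_{y\in U}$ is allowed.
\end{itemize}
If $W$ is blocked and $\es\ne F\subset U$, then $W\cup F$ is blocked
exactly when $\eta_y-\deg_W(y)<\deg_F(y)$ for all $y\in F$. So for blocked
$W$, condition (b) is equivalent to $\caW=W$. It remains to check that (a)
and (b) make $\eta$ allowed. Sets $F\subset W$ are covered by (a). For any
other $F$, condition (b) provides $y\in F\cap U$ with
$\eta_y\ge\deg_W(y)+\deg_{F\cap U}(y)\ge\deg_F(y)$. This proves the claim.
Since (a) and $E$ involve only $\eta_W$, and (b) involves only $\eta_U$,
statement (i) follows from Lemma \ref{lem:volume}.

(ii) When $E$ is the sure event, Lemma \ref{lem:volume} gives
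$v_s(W,E)=D(W,a)$, where $a=2d+s$ on $Q$ and $a=\deg_W$ on $W\setminus Q$.
On the other hand, a spanning tree has $\desc(Q)=W$ exactly when no arrow
leads from $U$ into $W$ and no arrow leads from $W\setminus Q$ out of $W$.
Under these constraints any cycle would lie within $W$ or within $U$, so
the arrows on the two sets can be chosen separately. By the matrix-tree
theorem their total weights are $D(W,a)$ and $D(U,2d+s-\deg_W)$. Now
compare with (i).
\end{proof}

\section{Strategy of the proof}
\label{sec:strategy}

In Lemma \ref{lem:split}(i) the first factor can only grow with $s$. We
show that the second decays at a rate at most proportional to $|W|$. As
the total mass stays equal to $1$, this one-sided bound suffices.

For $0<s\le1$, let $g(s)=1$ if $d=3$ and $g(s)=\log(2/s)$ if $d=2$. The
$n$-step return probability $p_n$ of simple random walk is at most
$C(n+1)^{-d/2}$. Hence
\begin{equation}
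\label{e:green}
  (\Delta^{(s)}_\La)^{-1}_{xx}
  \le\sum_{n\ge0}\frac{(2d)^n}{(2d+s)^{n+1}}\,p_n\le Cg(s),
  \qquad x\in\La.
\end{equation}
Extending $f\in\R^\La$ by zero, we also have
\begin{equation}
\label{e:energy}
  \langle f,\Delta^{(s)}_\La f\rangle
  =\sum_{\{y,z\}:\,y\sim z}(f(y)-f(z))^2+s\sum_y f(y)^2.
\end{equation}

\begin{proposition}
\label{prop:compare}
Let $Q\subset\La$, let $E$ be determined by the heights in $Q$, and let
$0<\gamma<1$. Then
\[
  \bigl|m^{(\gamma)}_\La(E)-m^{(0)}_\La(E)\bigr|
  \le C\int_0^\gamma g(s)\,\E^{(s)}_\La|\desc(Q)|\,ds.
\]
\end{proposition}

\begin{proof}
Fix $W$ and $s>0$, and let $L$ be the matrix, indexed by $U$, whose
determinant is the numerator of $q_s(W)$. Deleting from \eqref{e:energy}
the edges that touch $W$ leaves the quadratic form of $L\oplus sI_W$. Thus
$\Delta^{(s)}_\La\ge L\oplus sI_W>0$. Inversion reverses the order of
positive definite matrices, so
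$L^{-1}_{xx}\ge(\Delta^{(s)}_\La)^{-1}_{xx}$ for $x\in U$. Together with
\eqref{e:green}, this gives
\begin{equation}
\label{e:derivative}
  \frac{d}{ds}\log q_s(W)
  =\tr L^{-1}-\tr(\Delta^{(s)}_\La)^{-1}
  \ge-\sum_{x\in W}(\Delta^{(s)}_\La)^{-1}_{xx}
  \ge-Cg(s)|W|.
\end{equation}
The function $s\mapsto q_s(W)$ is smooth on $[0,1]$. Therefore Lemma
\ref{lem:split}(i) and $v_\gamma\ge v_0$ yield
\begin{align}
  m^{(0)}_\La(E)-m^{(\gamma)}_\La(E)
  &\le\sum_W v_0(W,E)\bigl(q_0(W)-q_\gamma(W)\bigr) \label{e:onesided}\\
  &\le C\int_0^\gamma g(s)\sum_W|W|\,v_0(W,E)\,q_s(W)\,ds. \notag
\end{align}
By Lemma \ref{lem:split},
$v_0(W,E)q_s(W)\le v_s(W,E)q_s(W)\le\Pr^{(s)}_\La[\desc(Q)=W]$. This gives
the required bound on $m^{(0)}_\La(E)-m^{(\gamma)}_\La(E)$. The bound in
the other direction follows on replacing $E$ by its complement.
\end{proof}

Averaged over sites, the number of descendants equals the length of
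$\pi_x$. The network walk lives for at most about $1/s$ steps, a bound
that just fails to be integrable at $0$. It remains to show that erasing
loops saves a power of $s$.

\section{Rate of convergence estimate for $d=2,3$}
\label{sec:rate}

Let $N\ge1$, $\La=B(2N)$ and $K=B(N)$. Fix $0<s\le1$ and $x\in\La$, and
abbreviate $\Delta=\Delta^{(s)}_\La$, $\Pr=\Pr^{(s)}_\La$,
$\E=\E^{(s)}_\La$.

For $A\subset\La$, let $h_A(z)$ be the probability that the network walk
from $z$ visits $A$, with $h_A=0$ outside $\La$. Since $h_A=1$ on $A$ and
$\Delta h_A=0$ on $\La\setminus A$, this function attains the minimum in
\[
  \capa(A)=\min\bigl\{\langle f,\Delta f\rangle:
  f\in\R^\La,\ f=1\text{ on }A\bigr\}.
\]
For $y\in A$ put
\[
  e_A(y)=(\Delta h_A)(y)=s+\sum_{z\sim y}(1-h_A(z)).
\]
This quantity is positive, and it can only decrease when $A$ is enlarged.

The letter $\omega$ denotes a self-avoiding path in $\La$ that starts at
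$x$, or its set of vertices. If $\omega$ ends at $y$, we set
\[
  e(\omega)=e_\omega(y),\qquad
  w(\omega)=\det\Delta^{(s)}_{\La\setminus\omega}\big/\det\Delta.
\]
We write $\omega\preceq\pi_x$ if $\omega$ is an initial segment of
$\pi_x$, possibly all of it. A primed sum runs over the paths $\omega$
that end in $K$.

\begin{lemma}
\label{lem:path}
We have $\Pr[\omega\preceq\pi_x]=w(\omega)e(\omega)$ and
$\sum_\omega w(\omega)\le1/s$.
\end{lemma}

\begin{proof}
Let $\omega$ end at $y$. A spanning tree with $\omega\preceq\pi_x$
consists of the arrows along $\omega$, a spanning tree of
$\La\setminus\omega$, and an arrow from $y$ that does not lead back to
$\omega$. The arrow to $\varpi$ always qualifies, and contributes
$s\,w(\omega)$ to the probability. By Wilson's theorem in
$\La\setminus\omega$, the arrow to a neighbour $z$ qualifies for a
fraction $1-h_\omega(z)$ of the weight of the trees of
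$\La\setminus\omega$ (trivially so if $z\in\omega$ or $z\notin\La$).
Summing over the arrows gives the first claim. The second holds because
$s\,w(\omega)$ is the probability that $\pi_x=\omega$ and $y$ points to
$\varpi$, and these events are disjoint.
\end{proof}

\begin{lemma}
\label{lem:third}
We have $\sum'_\omega w(\omega)e(\omega)^3\le Cs^{1-d/2}$.
\end{lemma}

\begin{proof}
For $y\in A$, the function $f=h_A-\frac{e_A(y)}{2d+s}\,\delta_y$ equals
$1$ on $A\setminus\{y\}$, and
$\langle f,\Delta f\rangle=\capa(A)-e_A(y)^2/(2d+s)$. Hence
\[
  e_A(y)^2\le(2d+1)\bigl(\capa(A)-\capa(A\setminus\{y\})\bigr).
\]
If $\omega$ ends at $y\in K$, then $e(\omega)\le e_{\omega\cap K}(y)$, and
we apply the last inequality with $A=\omega\cap K$. The increments
telescope along $\pi_x$, so by Lemma \ref{lem:path},
\begin{equation}
\label{e:telescope}
  {\sum_\omega}'\,w(\omega)e(\omega)^3
  =\E\,{\sum_{\omega\preceq\pi_x}}'\,e(\omega)^2
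  \le(2d+1)\,\E\capa(\pi_x\cap K).
\end{equation}

Put $r=\min\{N,s^{-1/2}\}\ge1$, and measure distances in the sup norm.
For $\es\ne A\subset K$, the function $f=(1-\dist(\cdot,A)/r)_+$ equals
$1$ on $A$, vanishes outside $\La$, and changes by at most $1/r$ along an
edge. Since $s\le r^{-2}$, formula \eqref{e:energy} gives
\[
  \capa(A)\le Cr^{-2}(r+\diam A)^d.
\]
By Wilson's theorem, $\pi_x$ can be realized inside the range of a simple
random walk run for an independent geometric number $T$ of steps, with
mean $2d/s$. By Doob's inequality,
$\E(\diam\pi_x)^d\le C\,\E T^{d/2}\le Cs^{-d/2}$. Also $\diam K=2N$, so
$\E(\diam(\pi_x\cap K))^d\le Cr^d$, where $\diam\es=0$. The right hand
side of \eqref{e:telescope} is therefore at most
$Cr^{d-2}\le Cs^{1-d/2}$.
\end{proof}

\begin{proposition}
\label{prop:length}
We have $\E|\pi_x\cap K|\le Cs^{-(d+2)/6}$.
\end{proposition}

\begin{proof}
By H\"older's inequality and Lemmas \ref{lem:path} and \ref{lem:third},
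\begin{align*}
  \E|\pi_x\cap K|={\sum_\omega}'\,w(\omega)e(\omega)
  &\le\Bigl({\sum_\omega}'\,w(\omega)\Bigr)^{2/3}
      \Bigl({\sum_\omega}'\,w(\omega)e(\omega)^3\Bigr)^{1/3}\\
  &\le Cs^{-2/3}s^{1/3-d/6}. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $k\ge1$ with $Q\subset B(k)$, and let $N\ge2k$. For $z\in B(N-k)$
we have $Q+z\subset K$. Counting pairs of a site and its descendant gives
\[
  \sum_{z\in B(N-k)}|\desc(Q+z)|\le|Q|\sum_{x\in\La}|\pi_x\cap K|.
\]
Take expectations, apply Proposition \ref{prop:length}, multiply by $g(s)$
and integrate. Since $|\La|\le4^d|B(N-k)|$, some $z_N\in B(N-k)$ satisfies
\[
  \int_0^\gamma g(s)\,\E^{(s)}_\La|\desc(Q+z_N)|\,ds
  \le C|Q|\int_0^\gamma g(s)\,s^{-(d+2)/6}\,ds=:\varepsilon.
\]
Set $\La_N=B(2N)-z_N$. By Proposition \ref{prop:compare} and a
translation, the laws of $\eta_Q$ under $m^{(\gamma)}_{\La_N}$ and
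$m^{(0)}_{\La_N}$ are within $C\varepsilon$ in total variation.

We have $B(N)\subset\La_N\subset B(3N)$, so along $N=3^j$ the cubes
$\La_N$ increase to $\Z^d$. Total variation distance is lower
semicontinuous under weak convergence, and hence
$|m^{(\gamma)}(E)-m^{(0)}(E)|\le C\varepsilon$. Finally,
$\varepsilon\le C|Q|\gamma^{1/6}$ when $d=3$, and
$\varepsilon\le C|Q|\gamma^{1/3}\log(2/\gamma)$ when $d=2$.
\end{proof}

\begin{remark}
A power law for $d\ge4$ was left open in \cite{J11}. It follows from
Section \ref{sec:strategy}, which remains valid there with $g=1$, if one
quotes a deeper result. Integrating \eqref{e:derivative} gives
$q_\gamma(W)\ge\exp(-C\gamma|W|)\,q_0(W)$, so by \eqref{e:onesided},
\[
  \bigl|m^{(\gamma)}_\La(E)-m^{(0)}_\La(E)\bigr|
  \le\sum_{y\in Q}\E^{(0)}_\La\min\{1,C\gamma|\desc(\{y\})|\}.
\]
Lyons, Morris and Schramm \cite{LMS08} proved that in the wired uniform
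spanning forest of $\Z^d$, $d\ge3$, the event
$\desc(\{0\})\not\subset B(t)$ has probability at most $Ct^{-\beta}$, for
some $\beta=\beta(d)>0$. This event says that at least two branches of the
tree at $0$ leave $B(t)$. It thus depends on finitely many edges, and its
$\Pr^{(0)}_\La$-probability converges to that in the forest. Letting
$\La\uparrow\Z^d$ gives the bound $C|Q|(\gamma t^d+t^{-\beta})$, which is
at most $C|Q|\gamma^{\beta/(d+\beta)}$ for
$t=\lceil\gamma^{-1/(d+\beta)}\rceil$.
\end{remark}

\end{document}
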